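\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\onto}{\twoheadrightarrow}

\begin{document}
\title{Unramified covers of abelian towers of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a global function field $K$, the Galois group of the maximal unramified extension of $K^{ab}$ is proved to be free profinite of countably infinite rank. This answers the function field form of a question of Uchida. The same holds for the maximal tame abelian extension of $K$, and the tame Galois group of $K$ has a free commutator subgroup.
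\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a global field. Among the Galois extensions of $K$ whose decomposition groups are all abelian there is a largest one, namely the maximal unramified extension $K^{ab,ur}$ of $K^{ab}$. Write $\pi(L)$ for the Galois group of the maximal unramified extension of a field $L$ algebraic over $K$. There is then an exact sequence
\[
1\to \pi(K^{ab})\to \Gal(K^{ab,ur}/K)\to \Gal(K^{ab}/K)\to 1 .
\]
Class field theory describes the quotient. Uchida \cite{U2} asked for the structure of $\pi(L)$ when $L$ is the maximal cyclotomic extension of a number field. For $K=\QQ$ this is the kernel above. He showed that it is projective and that its maximal prosolvable quotient is free \cite{U1,U2}. Some nonsolvable quotients are known, see Asada \cite{As} and Kim and K\"onig \cite{KK}, but the group itself has not been determined. We determine the kernel when $K$ is a function field.

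\begin{thm}\label{intro}
For every global function field $K$, the group $\pi(K^{ab})$ is free profinite of countably infinite rank.
\end{thm}

From here on $K$ is a global function field of characteristic $p$, $k=\bar\FF_p$ and $F=Kk$. The main result, Theorem \ref{main}, concerns abelian extensions $L/F$ in which each prime $\ell\neq p$ divides the ramification index at infinitely many points. It says that $\pi(L)$ is free if, in addition, $L$ is wildly ramified at infinitely many points or contains the tame ray class field of an infinite set of places of $K$. The group stays free when tame or arbitrary ramification is allowed over any set of points. Here is one consequence.

\begin{cor}\label{tame}
The Galois group of the maximal everywhere tamely ramified extension of $K$ has a free commutator subgroup of countably infinite rank. The same is true with $F$ in place of $K$.
\end{cor}

\begin{proof}
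Let $L$ be the maximal tame abelian extension of $K$, or of $F$. The commutator subgroup is the Galois group of the maximal tame extension of $L$. As $L$ contains the tame ray class field of the set of all places, Corollary \ref{allplaces} applies.
\end{proof}

Theorem \ref{intro} is an unramified form of Shafarevich's conjecture that $\QQ^{ab}$ has a free absolute Galois group. Harbater \cite{H1} and Pop \cite{P} proved that the absolute Galois group of $F$ is free, and Harbater \cite{H2} proved the same for $K^{ab}$. Kumar \cite{Ku} showed that the fundamental group of an affine curve over $k$ has a free commutator subgroup. These theorems allow arbitrary ramification at some points. They do not determine $\pi(K^{ab})$, because freeness does not pass to quotients.

The proof solves embedding problems at a finite level of the tower, with new ramification that the tower then absorbs. Uchida follows the same plan for solvable groups over number fields. When the kernel is not a $p$-group we use patching, as in \cite{H1,P}, and move the new branch points into a prescribed infinite set. A tame tower cannot absorb the ramification of a $p$-cover, so there the $p$-covers must be unramified from the start. Their existence amounts to the nonvanishing of generalized Hasse--Witt invariants, which we deduce from the trace formula modulo $p$ (Proposition \ref{HW}). Some hypothesis at $p$ is needed: Example \ref{ex} gives an abelian tower over $k(x)$ for which $\pi(L)$ is projective but not free. Nothing is proved here for number fields, where Uchida's question remains open.

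Section \ref{groups} gives a freeness criterion and proves projectivity. Section \ref{solutions} solves the embedding problems and ends with the applications and the example.

\section{Profinite groups and ramification}\label{groups}

All homomorphisms are continuous. An \emph{embedding problem} for a profinite group $\Pi$ is a pair of surjections $\phi\colon\Pi\onto G$ and $\alpha\colon\Gamma\onto G$ with $\Gamma$ finite. Its \emph{kernel} is $H=\ker\alpha$. A \emph{weak solution} is a homomorphism $\psi\colon\Pi\to\Gamma$ with $\alpha\psi=\phi$, and a \emph{proper solution} is a surjective one. We call the problem \emph{minimal split} if $\Gamma=H\rtimes G$ and $H$ is a minimal normal subgroup of $\Gamma$. In that case $H$ is a power of a simple group.

The group $\Pi$ is \emph{projective} if every embedding problem has a weak solution. This holds if and only if $H^2(Q,\FF_\ell)=0$ for every prime $\ell$ and every $\ell$-Sylow subgroup $Q$ of $\Pi$. It implies $H^2(\Pi,\FF_\ell)=0$ for all $\ell$. See \cite[Chapter I]{Se}. The next lemma is a standard variant of Iwasawa's criterion.

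\begin{lm}\label{criterion}
Let $\Pi$ be a projective profinite group with countably many open subgroups. If every minimal split embedding problem for $\Pi$ has a proper solution, then $\Pi$ is free of countably infinite rank.
\end{lm}

\begin{proof}
By Iwasawa's theorem \cite[\S24.8]{FJ} it is enough to solve every embedding problem properly. We use induction on $|H|$, the case $H=1$ being trivial.

If $\Gamma$ has a normal subgroup $H'$ with $1\ne H'\subsetneq H$, solve first the problem with kernel $H/H'$ and then the one with kernel $H'$. Otherwise take a weak solution, with image $G'\subset\Gamma$. A proper solution of $(\Pi\onto G',\ H\rtimes G'\onto G')$ gives one of the original problem, through the surjection $H\rtimes G'\to\Gamma$. The new problem has kernel $H$, and it is either minimal split or of the kind just treated.
\end{proof}

Let $\FF_q$ be the constant field of $K$, let $C_0/\FF_q$ be its smooth projective curve, and put $C=C_0\otimes k$. Algebraic extensions of $K$ are taken inside a separable closure $K^s$, and $G_E=\Gal(K^s/E)$. A place $w$ of $K^s$ lies over a point of $C(k)$. It has an inertia group $I_w\subset G_F$, with wild inertia subgroup $P_w$.

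Fix subsets $\Sigma'\subset\Sigma\subset C(k)$. Put $R_w=I_w$ if $w$ lies over a point outside $\Sigma$, $R_w=P_w$ if $w$ lies over $\Sigma\setminus\Sigma'$, and $R_w=1$ if $w$ lies over $\Sigma'$. For $E\supset F$ let $\Pi(E)$ be the quotient of $G_E$ by the closed subgroup generated by all the groups $R_w\cap G_E$. It is the Galois group of the maximal extension of $E$ that is unramified outside $\Sigma$ and tame outside $\Sigma'$. If $\Sigma$ is empty then $\Pi(E)=\pi(E)$. Since $K^s$ is countable, $\Pi(E)$ has countably many open subgroups.

\begin{lm}\label{limit}
Let $E$ be the union of a directed family of subfields $E_i\supset K$.
\begin{enumerate}
\item Every homomorphism from $G_E$ to a finite group extends to some $G_{E_i}$.
\item If the $E_i$ are finite extensions of $F$, then $\Pi(E)=\varprojlim\Pi(E_i)$.
\end{enumerate}
\end{lm}

\begin{proof}
Such a homomorphism $\phi$ kills $G_E\cap N$ for some open normal subgroup $N$ of $G_K$. It therefore extends to the open subgroup $G_EN$, which contains some $G_{E_i}$ by compactness.

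For (2), suppose that $\phi$ kills every $R_w\cap G_E$, and extend it to $G_{E_i}$. The extension has finitely many branch points. Hence the set of $\sigma\in\bigcup_w (R_w\cap G_{E_i})$ with $\phi(\sigma)\neq1$ is compact. This set misses $G_E$, so it misses some $G_{E_j}\subset G_{E_i}$. Thus $\phi$ factors through $\Pi(E_j)$, and the map $\Pi(E)\to\varprojlim\Pi(E_i)$ is injective. It is surjective by compactness.
\end{proof}

We use the following facts about a smooth connected curve $U$ over $k$.
\begin{itemize}
\item $H^2(U,\cF)=0$ for every $p$-torsion \'etale sheaf $\cF$ \cite[X, \S5]{SGA4}.
\item For $\ell\ne p$, the group $H^2(U,\FF_\ell)$ vanishes if $U$ is affine. It is isomorphic to $\FF_\ell$ if $U$ is projective, and pullback along a finite map is then multiplication by the degree.
\end{itemize}

\begin{pro}\label{projective}
Let $L\supset F$, and suppose that $\ell^\infty$ divides $[L:F]$ for every prime $\ell\neq p$. Then $\Pi(L)$ is projective.
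\end{pro}

\begin{proof}
Let $\ell$ be any prime, $Q$ an $\ell$-Sylow subgroup of $\Pi(L)$, and $E$ its fixed field. Then $R_w\cap G_E=R_w\cap G_L$ for all $w$, so $Q=\Pi(E)$. Let $E_i$ run over the finite subextensions of $E/F$, with smooth projective curves $X_i$.

By Lemma \ref{limit}, $Q$ is the inverse limit of the maximal pro-$\ell$ quotients $\pi_1(U)^{(\ell)}$. Here $U$ is obtained from some $X_i$ by removing finitely many points, which lie over $\Sigma$ if $\ell\ne p$ and over $\Sigma'$ if $\ell=p$. The Hochschild--Serre sequence embeds $H^2(\pi_1(U)^{(\ell)},\FF_\ell)$ in $H^2(U,\FF_\ell)$, compatibly with pullback. So $H^2(Q,\FF_\ell)$ embeds in $\varinjlim H^2(U,\FF_\ell)$. This limit is zero by the two facts above, since $\ell^\infty$ divides $[E:F]$ when $\ell\ne p$.
\end{proof}

\section{Unramified solutions to embedding problems}\label{solutions}

For an infinite set $S$ of places of $K$, let $T_S$ be the maximal abelian extension of $K$ that is unramified outside $S$ and tame at $S$. It contains $F$. Let $\kappa(v)$ be the residue field at $v$. Class field theory gives an exact sequence
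\begin{equation}\label{cft}
1\to\Big(\prod_{v\in S}\kappa(v)^*\Big)\Big/\FF_q^*\to\Gal(T_S/F)\to\Pic^0(C_0)\to1 .
\end{equation}
The factor $\kappa(v)^*$ maps isomorphically onto the inertia group at $v$. If $u\in K^*$ is a unit at every $v\in S$, the Artin symbol of its divisor is the class of $(u(v))_v$, up to inversion.

\begin{thm}\label{main}
Let $L/F$ be an abelian extension with the following properties.
\begin{enumerate}
\item[(a)] For every prime $\ell\ne p$, infinitely many points of $C(k)$ have an inertia group in $\Gal(L/F)$ of order divisible by $\ell$.
\item[(b)] Either infinitely many points of $C(k)$ are wildly ramified in $L$, or $L\supset T_S$ for some infinite set $S$.
\end{enumerate}
Then $\Pi(L)$ is free profinite of countably infinite rank for every choice of $\Sigma'\subset\Sigma$. In particular this holds for $\pi(L)$.
\end{thm}

Until the theorem is proved, $L/F$ is an abelian extension satisfying (a). Then $\ell^\infty$ divides $[L:F]$ for all $\ell\neq p$, because the maximal $\ell$-subextension has infinitely many branch points and so is infinite.

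Let $F\subset E\subset L$, and consider an embedding problem $\phi\colon G_E\onto G$, $\Gamma\onto G$. We call a proper solution $\psi$ \emph{admissible} if
\begin{equation}\label{adm}
\psi(I_w\cap G_L\cap\ker\phi)=1\quad\text{for all } w .
\end{equation}
For $E=L$ this says that the solution field is unramified over the field cut out by $\phi$. We shall find an admissible solution of every minimal split problem for $G_L$. There are two cases:
\begin{enumerate}
\item the kernel is not a $p$-group (Theorem \ref{notp});
\item the kernel is a $p$-group (Theorem \ref{p}).
\end{enumerate}
The first step is to pass from finite levels of the tower to $L$.

\begin{lm}\label{restrict}
Let $H_0$ be a finite simple group, possibly abelian. Suppose that for every finite subextension $E$ of $L/F$, every minimal split problem for $G_E$ whose kernel is a power of $H_0$ has an admissible solution. Then the same holds for $G_L$.
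\end{lm}

\begin{proof}
Let $\phi\colon G_L\onto G$ and $\Gamma=H\rtimes G$ be such a problem. By Lemma \ref{limit}, extend $\phi$ to $G_E$ with $E/F$ finite. As $L/E$ is abelian, $G_L$ contains $[G_E,G_E]$.

Assume first that $H$ is not central in $\Gamma$. Then $[\Gamma,H]=H$ by minimality. If $\psi$ is an admissible solution over $E$, then $\psi(G_L)$ contains $[\Gamma,\Gamma]\supset H$ and maps onto $G$. So $\psi|_{G_L}$ is proper, and it satisfies \eqref{adm}.

Now let $H$ be central, so that $H\cong\ZZ/\ell\ZZ$ for a prime $\ell$ and $\Gamma=H\times G$. Choose a prime $r\notin\{p,\ell\}$ and a surjection $\lambda\colon G_E\onto A=\ZZ/r\ZZ$ that kills $G_L$. The map $(\phi,\lambda)\colon G_E\to G\times A$ is onto. Let $V$ be a nontrivial irreducible $\FF_\ell[A]$-module, with $G$ acting trivially. The problem $V\rtimes(G\times A)\onto G\times A$ has an admissible solution $\psi$ over $E$. Since $V$ is not central, $\psi(G_L)\supset V$ as before. Hence $\psi(G_L)=V\times G$. Composing $\psi|_{G_L}$ with a surjection $V\times G\to H\times G$ that is the identity on $G$ gives the required solution.
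\end{proof}

\subsection{Kernels that are not $p$-groups}

The gluing in the next proof is the usual patching construction (see \cite{H1,P}, and \cite{H3} for rigid patching). We go through it because the position of the branch points has to be controlled.

\begin{pro}\label{patch}
Let $Y\to X$ be a $G$-Galois cover of smooth projective connected curves over $k$. Let $\ell\neq p$ be a prime and $\Gamma=H\rtimes G$, where $H\ne1$ is a finite group generated by elements of order $\ell$. Let $B\subset X(k)$ be infinite. Then there is a connected $\Gamma$-Galois cover $W\to X$ with $W/H\cong Y$ as $G$-covers, such that $W\to Y$ is \'etale outside the preimage of $B$ and has inertia groups of order $1$ or $\ell$.
\end{pro}

\begin{proof}
Let $h_1,\dots,h_r$ be generators of $H$ of order $\ell$. Pick distinct points $x_1,\dots,x_r\in X(k)$ over which $Y$ is \'etale, with local parameters $z_i$. Let $\KK$ be the completion of an algebraic closure of $k((t))$. In the rigid curve $X_\KK^{an}$, the points reducing to $x_i$ form an open unit disc with coordinate $z_i$, and $Y$ splits completely over this disc.

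Choose $\alpha_1,\beta_1,\dots,\alpha_r,\beta_r\in t^2k[[t]]$ algebraically independent over $k$. Let $a_i$ and $b_i$ be the points of the $i$th disc with coordinates $\alpha_i$ and $\beta_i$. Then $(a_1,b_1,\dots,a_r,b_r)$ lies over the generic point of the $k$-variety $X^{2r}$.

Inside the $i$th disc let $D_i$ be the closed disc $|z_i|\le|t|$. Let $U$ be the complement in $X_\KK^{an}$ of the $r$ open discs $|z_i|<|t|$. These affinoids cover $X^{an}_\KK$, and $U\cap D_i$ is the circle $|z_i|=|t|$. The preimage $Y_U$ of $U$ in $Y^{an}_\KK$ is connected. Indeed, $Y_\KK^{an}$ is connected, and it is obtained from $Y_U$ by attaching discs along connected circles.

Let $Z_i\to D_i$ be the connected normal cyclic cover
\[
y^\ell=\frac{z_i-\alpha_i}{z_i-\beta_i},
\]
with its Galois group identified with $\langle h_i\rangle$. On $U\cap D_i$ the right side is within $|t|$ of $1$, so it is an $\ell$th power. Thus both $Z_i$ and $Y_U$ have sections over $U\cap D_i$, and we choose one of each. They trivialize the induced $\Gamma$-covers $\Gamma\times^GY_U$ and $\Gamma\times^{\langle h_i\rangle}Z_i$ over $U\cap D_i$. Gluing along these trivializations and applying rigid GAGA gives a $\Gamma$-cover $W_\KK\to X_\KK$ of smooth projective curves.

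The component of $W_\KK$ containing $Y_U$ contains every $Z_i$. It is stable under $G$ and under all $h_i$, so $W_\KK$ is connected. The quotient $W_\KK/H$ equals $Y_U$ over $U$. Over $D_i$ it is the trivial $G$-cover, with the chosen section of $Y_U$ extending across the disc. Hence $W_\KK/H\cong Y_\KK$. The stabilizers in $H$ have order $\ell$ at the points over $a_i$ and $b_i$, and are trivial elsewhere.

These data are defined over a finitely generated $k$-algebra $R\subset\KK$. After inverting an element of $R$ we may assume the following.
\begin{itemize}
\item $W_R$ is smooth and projective over $R$, with geometrically connected fibres.
\item The $\Gamma$-equivariant map $W_R\to Y_R$ is finite and flat of degree $|H|$.
\item $H$ acts freely away from the preimages of the sections $a_i$ and $b_i$.
\item A subgroup of $H$ with no fixed point on $W_\KK$ has none on $W_R$.
\end{itemize}
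The sections define a dominant morphism $\Spec R\to X^{2r}$, whose image contains a dense open set. Since $B$ is infinite, $B^{2r}$ is Zariski dense in $X^{2r}$. So some $k$-point of $\Spec R$ maps into $B^{2r}$, and the fibre of $W_R$ there is the required cover.
\end{proof}

\begin{thm}\label{notp}
Every minimal split problem for $G_L$ whose kernel is not a $p$-group has an admissible solution.
\end{thm}

\begin{proof}
By Lemma \ref{restrict} it is enough to treat a problem $\phi\colon G_E\onto G$, $\Gamma=H\rtimes G$, with $E\subset L$ finite over $F$. Let $Y\to X$ be the cover defined by $\phi$. Choose a prime $\ell\ne p$ dividing $|H|$. By minimality, $H$ is generated by its elements of order $\ell$.

Take the points of $C(k)$ whose inertia group in $\Gal(L/F)$ has order divisible by $\ell$, and discard the branch points of $Y\to C$. Let $B\subset X(k)$ be the preimage of what remains. It is infinite by (a). Proposition \ref{patch} gives a cover $W\to X$, and so a proper solution $\psi$.

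If $w$ does not lie over $B$, then $\psi(I_w\cap\ker\phi)=1$ because $W\to Y$ is \'etale there. If $w$ lies over $B$, then $I_w\subset\ker\phi$ and $\psi(I_w)$ has order $1$ or $\ell$. So $\psi$ kills the unique open normal subgroup $J$ of index $\ell$ in $I_w$. The abelian group $I_w/(I_w\cap G_L)$ has a quotient of order $\ell$, and therefore $I_w\cap G_L\subset J$. This proves \eqref{adm}.
\end{proof}

\subsection{Kernels that are $p$-groups}

The kernel is now an irreducible $\FF_p[G]$-module $V$. A $1$-cocycle $c$ with values in $V$ gives the weak solution $\psi(\sigma)=(c(\sigma),\phi(\sigma))$. The restriction of $c$ to $\ker\phi$ is an equivariant homomorphism that depends only on the class of $c$. As $V$ is irreducible, $\psi$ is proper exactly when this restriction is nonzero.

For $E\supset F$ and a discrete $G_E$-module $N$, put
\[
H^1_0(E,N)=\ker\Big(H^1(G_E,N)\to\prod_wH^1(I_w\cap G_E,N)\Big).
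\]
Suppose that $E=k(X)$ is finite over $F$ and that $N$ is $p$-torsion. Let $j\colon\Spec E\to X$ be the generic point of the projective curve, and $I_x\subset G_E$ an inertia group at $x\in X(k)$. Since $H^2(X,j_*N)=0$, the Leray sequence reads
\begin{equation}\label{leray}
0\to H^1(X,j_*N)\to H^1(G_E,N)\to\bigoplus_{x\in X(k)}H^1(I_x,N)\to0 .
\end{equation}
In particular $H^1_0(E,N)=H^1(X,j_*N)$.

We also need Deligne's trace formula modulo $p$ \cite[Fonctions $L$ mod $\ell^n$ et mod $p$, Th\'eor\`eme 2.2]{De}. Let $\Lambda$ be a finite field of characteristic $p$, and $\cF$ a constructible sheaf of $\Lambda$-vector spaces on $C_0$. With $\Fr$ denoting geometric Frobenius, the formula states that in $\Lambda[[t]]$
\begin{equation}\label{trace}
\prod_v\det\big(1-t^{\deg v}\Fr_v\mid\cF_{\bar v}\big)^{-1}
=\prod_i\det\big(1-t\Fr\mid H^i(C,\cF)\big)^{(-1)^{i+1}} .
\end{equation}

\begin{pro}\label{HW}
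Let $\rho\neq0$ be a finite-dimensional representation of $G_F$ over $\FF_p$, and let $S$ be an infinite set of places of $K$. Then $H^1_0(F,\rho\otimes\chi)\neq0$ for infinitely many characters $\chi\colon\Gal(T_S/F)\to k^*$.
\end{pro}

\begin{proof}
By Lemma \ref{limit}(1), $\rho$ extends to $G_{K'}$ for a finite constant field extension $K'/K$. The restriction of $\Ind_{G_{K'}}^{G_K}\rho$ to $G_F$ is a sum of $G_K$-conjugates of $\rho$. Conjugation by $G_K$ permutes the groups $I_w$, and it fixes every $\chi$ because $T_S/K$ is abelian. So all these conjugates give isomorphic groups $H^1_0$ after twisting by $\chi$. We may therefore assume that $\rho$ is a representation of $G_K$.

For effective divisors $D$ on $C_0$, define $a(D)\in\FF_p$ by the formal expansion
\[
\prod_v\det\big(1-[v]\Fr_v\mid\rho^{I_v}\big)^{-1}=\sum_Da(D)[D].
\]
The factor at a place where $\rho$ is unramified is not $1$. Hence $a(D_0)\ne0$ for some $D_0$ of degree $n\geq1$. Removing finitely many places from $S$ only shrinks the set of characters, so we may assume that all places of $S$ have degree greater than $n$.

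Put $A=\Gal(T_S/F)$, and let $\widehat A$ be its group of characters with values in $k^*$. By \eqref{cft}, $\widehat A$ is infinite. For an effective divisor $D$ of degree $n$, the divisor $D-D_0=\sum m_vv$ has degree zero and is prime to $S$. Set $\sigma_D=\prod\Fr_v^{m_v}\in A$ and
\[
\Theta(\chi)=\sum_{\deg D=n}a(D)\,\chi(\sigma_D)\qquad(\chi\in\widehat A).
\]

We claim that $\Theta$ is not the zero function. Suppose that $\chi(\sigma_D)=1$ for all $\chi\in\widehat A$. Then $\sigma_D$ lies in the $p$-Sylow subgroup of $A$. Let $h=|\Pic^0(C_0)|$, and let $u\in K^*$ have divisor $h(D-D_0)$. The element $\sigma_D^h$ lies in the left-hand group of \eqref{cft}, whose order is prime to $p$. Hence $\sigma_D^h=1$, which means that $u$ takes one value in $\FF_q^*$ at all places of $S$. Since $S$ is infinite, $u$ is constant and $D=D_0$. So, when $\Theta$ is written as a combination of distinct characters of $\widehat A$, the trivial character has coefficient $a(D_0)\ne0$. The claim follows from linear independence of characters.

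The translates of $\Theta$ span a finite-dimensional space, as $\Theta$ is a finite combination of characters. This is impossible for a nonzero function of finite support on an infinite group. Therefore $\Theta(\chi)\neq0$ for infinitely many $\chi$. All but finitely many of these satisfy $(\rho\otimes\chi)^{G_F}=0$. Fix one that does.

Since $\Gal(T_S/K)\cong A\times\widehat\ZZ$, we can extend $\chi$ to $\Gal(T_S/K)$, with values in a finite field $\Lambda$. Let $\cF$ be the direct image on $C_0$ of $\rho\otimes\chi$ from the generic point. The character $\chi$ is unramified at every place of degree at most $n$. So the coefficient of $t^n$ on the left of \eqref{trace} is a nonzero multiple of $\Theta(\chi)$, and that side is not $1$. On the right, $H^0(C,\cF)=(\rho\otimes\chi)^{G_F}=0$ and $H^i(C,\cF)=0$ for $i\ge2$. Hence $H^1(C,\cF)\ne0$, and \eqref{leray} finishes the proof.
\end{proof}

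\begin{thm}\label{p}
Suppose that $L$ also satisfies \textup{(b)}. Then every minimal split problem for $G_L$ whose kernel $V$ is a $p$-group has an admissible solution.
\end{thm}

\begin{proof}
Suppose first that infinitely many points are wildly ramified in $L$. By Lemma \ref{restrict} we may work with $\phi\colon G_E\onto G$, where $E\subset L$ is finite over $F$. Let $Y\to X$ be the corresponding cover. Choose $x\in X(k)$ over a point of $C$ that is wildly ramified in $L$ and is not a branch point of $Y\to C$. Then $I_x\subset\ker\phi$, and there is a nonzero homomorphism $c_x\colon I_x\to V$ that kills $I_x\cap G_L$.

By \eqref{leray}, some class in $H^1(G_E,V)$ restricts to $c_x$ at $x$ and to zero at all other points. The resulting solution $\psi$ is proper because $c_x\ne0$. It kills $I_w\cap\ker\phi$ when $w$ is not over $x$. It also kills $I_x\cap G_L$ and its conjugates in $G_E$. So it is admissible.

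Suppose now that $L\supset T_S$ with $S$ infinite, and let $\phi\colon G_L\onto G$ be given. It suffices to show that $H^1_0(L,V)$ is infinite. Indeed $H^1(G,V)$ is finite, so some class in $H^1_0(L,V)$ then has nonzero restriction to $\ker\phi$. That class gives a proper solution satisfying \eqref{adm}.

Extend $\phi$ to $G_E$ with $E\subset L$ finite over $F$, and put $\rho=\Ind_{G_E}^{G_F}V$. As $G_L$ is normal in $G_F$, the restriction of $\rho$ to $G_L$ is a finite sum of conjugates of $V$. Hence $H^1_0(L,\rho)$ is a finite sum of copies of $H^1_0(L,V)$, and it is enough to prove that $H^1_0(L,\rho)$ is infinite.

Write $\Delta=\Gal(L/F)=\Delta_p\times\Delta'$, with $\Delta_p$ a pro-$p$ group and $\Delta'$ of order prime to $p$. A character $\chi\colon\Delta\to k^*$ is determined by its restriction to $\Delta'$. Inflation and restriction give an exact sequence
\[
0\to H^1(\Delta,\rho^{G_L}\otimes\chi)\to H^1(G_F,\rho\otimes\chi)\to\big(H^1(G_L,\rho)\otimes\chi\big)^\Delta .
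\]
For all but finitely many $\chi$ we have $(\rho^{G_L}\otimes\chi)^{\Delta'}=0$, and then the first term vanishes. For such $\chi$ the space $H^1_0(F,\rho\otimes\chi)$ embeds in the $\chi^{-1}$-eigenspace of $\Delta$ on $H^1_0(L,\rho)\otimes k$. By Proposition \ref{HW}, infinitely many of these eigenspaces are nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $\Pi(L)$ is projective by Proposition \ref{projective}. Regard a minimal split problem for $\Pi(L)$ as a problem $\phi\colon G_L\onto G$ in which $\phi$ kills every $R_w\cap G_L$. Theorems \ref{notp} and \ref{p} provide an admissible solution $\psi$. Since $R_w\cap G_L\subset I_w\cap G_L\cap\ker\phi$, this solution factors through $\Pi(L)$. Lemma \ref{criterion} now applies.
\end{proof}

The case $L=K^{ab}$, $\Sigma=\emptyset$ of the next corollary is Theorem \ref{intro}.

\begin{cor}\label{allplaces}
Let $L/F$ be an abelian extension that contains the maximal tame abelian extension of $K$. Then $\Pi(L)$ is free of countably infinite rank for all $\Sigma'\subset\Sigma$.
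\end{cor}

\begin{proof}
Condition (b) holds with $S$ the set of all places. The field $K$ has places of every sufficiently large degree. So each prime $\ell\ne p$ divides $|\kappa(v)^*|$ for infinitely many $v$, and (a) follows from \eqref{cft}.
\end{proof}

For $K=\FF_q(t)$, the maximal tame abelian extension is generated over $k(t)$ by the Carlitz torsion points of squarefree level \cite{Ha}. The inverse limit of the geometric fundamental groups of the projective Carlitz cyclotomic curves is therefore free. This holds whether one takes all levels or only the squarefree ones.

For extensions that are abelian over $K$ and satisfy (b), there is an exact criterion.

\begin{cor}\label{iff}
Let $L\supset F$ be an abelian extension of $K$ satisfying \textup{(b)}. The following are equivalent.
\begin{enumerate}
\item $\pi(L)$ is free of countably infinite rank.
\item $\pi(L)$ is projective.
\item $\ell^\infty$ divides $[L:F]$ for every prime $\ell\ne p$.
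\end{enumerate}
In particular, for $S$ infinite, $\pi(T_S)$ is free if and only if every prime $\ell\neq p$ divides $|\kappa(v)^*|$ for infinitely many $v\in S$.
\end{cor}

\begin{proof}
Free groups are projective, so (1) implies (2).

Suppose that (3) fails at $\ell$. Let $X_i$ be the projective curves of the finite subextensions of $L/F$. By (b), $L/F$ has infinitely many branch points, so the $X_i$ eventually have positive genus. For these curves $H^2(\pi_1(X_i),\FF_\ell)=H^2(X_i,\FF_\ell)\cong\FF_\ell$. The transition maps eventually have degree prime to $\ell$. Lemma \ref{limit} then gives $H^2(\pi(L),\FF_\ell)\neq0$, so (2) fails.

Assume (3). By class field theory, the inertia groups generate a closed subgroup of finite index in $\Gal(L/F)$. Each of them is a quotient of a group of local units, so it has a finite $\ell$-Sylow subgroup for $\ell\ne p$. Infinitely many of these Sylow subgroups must therefore be nontrivial. This is (a), and Theorem \ref{main} gives (1). The last assertion follows from \eqref{cft}.
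\end{proof}

We end by showing that Theorem \ref{main} is false without hypothesis (b).

\begin{example}\label{ex}
Let $F=k(y_0)$. Choose a sequence $n_1,n_2,\dots$ of primes different from $p$ in which every such prime occurs infinitely often. Put $N_0=1$ and $N_i=n_1\cdots n_i$. For $i\ge0$ choose a power $Q_i>1$ of $p$ with $N_i\mid Q_i-1$ and $Q_i\geq iN_i$. Define $y_1,y_2,\dots$ by
\[
y_{i+1}^{\,n_{i+1}}=y_i^{Q_i}-y_i .
\]
Let $X_i$ be the smooth projective curve of $F_i=k(y_0,\dots,y_i)$, and let $L=\bigcup F_i$. We have
\[
y_{i+1}^{N_{i+1}}=y_i^{N_i}\big(y_i^{Q_i-1}-1\big)^{N_i},
\]
so $y_i^{N_i}\in F$ by induction. Thus $L/F$ is a Kummer extension, and in particular it is abelian.

Read in the opposite direction, the equations exhibit $F_i/k(y_i)$ as a tower of Artin--Schreier extensions, unramified over the affine $y_i$-line. Hence $y_i^{Q_i}-y_i$ has at least $Q_i$ simple zeros on $X_i$, and each has ramification index $n_{i+1}$ in $F_{i+1}$. Since $[F_i:F]\le N_i$, these zeros lie over at least $i$ points of $C=\PP^1$. So (a) holds. By Proposition \ref{projective} and Theorem \ref{notp}, $\pi(L)$ is projective and maps onto every finite simple group other than $\ZZ/p\ZZ$.

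It does not map onto $\ZZ/p\ZZ$. To see this, note that a connected \'etale Galois cover of the affine line whose group is a $p$-group is totally ramified at infinity. Otherwise an inertia group would lie in a normal subgroup of index $p$, giving a nontrivial \'etale cover of $\PP^1$. A connected \'etale $\ZZ/p\ZZ$-cover of $X_i$ would be dominated by such a cover of the $y_i$-line. It would then be totally ramified at infinity, which is absurd. By Lemma \ref{limit}, $\pi(L)$ has no quotient of order $p$, so it is not free.
\end{example}

\end{document}
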